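# STABILITY OF THE MOTT PLATEAU AGAINST DISORDER AT EVERY REPULSION IN A ONE-DIMENSIONAL OPTICAL LATTICE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Repulsive fermions in a one-dimensional lattice form Mott regions with one atom per site. Density-functional calculations indicate that weak disorder leaves these regions intact and that spatial correlations make disorder less harmful. We prove both statements for the exact ground state of the Hubbard chain at every repulsion $U>0$. The only input from the Bethe Ansatz is the Lieb–Wu gap $\Delta$ of the clean chain. We find that (i) the Mott plateau survives an arbitrary on-site potential below a threshold independent of the length, also locally inside a trap; (ii) the critical disorder lies between $\Delta^3/t^2$, up to powers of $U/t$, and $\Delta$ at weak coupling, and is of order $\Delta$ for $U\ge t$; and (iii) the Gaussian correlation parameter $\xi$ cannot raise the critical disorder above $\Delta$, but suppresses the doping beyond it as $\exp[-\Theta(\sqrt\xi)]$.

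## 1. Introduction

A band gap cannot be closed by a sufficiently small bounded potential, because each one-particle level moves by at most the size of the potential. A Mott gap has no such protection. The potential is an extensive perturbation of the many-body Hamiltonian, and the gap is a difference of extensive energies. General stability theorems [1] need a gap to all excitations, and the spin excitations of the Hubbard chain are gapless.

Fermionic Mott insulators are now prepared in optical lattices [2], and speckle disorder can be added to such lattices [3]. Gao, Polini, Tosi and Tanatar [4], extending Ref. [5], treated the trapped chain with Gaussian-correlated disorder in a local-density approximation. On 200 sites they found that Mott regions withstand weak disorder, and withstand it better when it is correlated.

For the untrapped chain, a nonzero critical disorder is supported by renormalization arguments [6], quantum Monte Carlo [7], bosonization [8] and density-matrix renormalization [9,10]. The closest rigorous result we know is due to Grover [11], who proved a Mott gap on any graph by a Peierls argument for doublon–hole world lines, related to that of Ref. [12]. His theorem is stated for a uniform chemical potential, and on the chain it requires $U>4(1+\sqrt2)t\approx9.66\,t$. This excludes the couplings $U/t=4$ and $8$ of Ref. [4] and the whole weak-coupling regime, where the bare energy of a world line does not outweigh its entropy.

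In this work we prove stability for every $U>0$ and for arbitrary weak potentials. We carry out a Peierls argument on large space-time boxes. The clean gap makes it costly for a world line to cross a box in the space direction, and reflection positivity makes it costly to cross in the time direction. Both bounds hold whatever the potential is outside the box, so they apply in a trap.

Section 2 defines the model and proves these bounds. Section 3 states and proves the results on the plateau and on correlated disorder. Section 4 summarizes them and lists what remains open.

## 2. Theory and Model

We consider the open chain $x=1,\dots,L$ with

$$
H=\sum_{x=1}^{L-1}T_x+U\sum_x n_{x\uparrow}n_{x\downarrow}+\sum_x\mathcal V_xn_x,\qquad T_x=-t\sum_\sigma(c^\dagger_{x\sigma}c_{x+1\sigma}+{\rm H.c.}).\tag{1}
$$

We set $t=1$, so that $\|T_x\|=2$. In Ref. [4], $\mathcal V_x=V_2(x-L/2)^2+\varepsilon_x$, where

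$$
\varepsilon_x=\sum_{j=1}^Lg_\xi(x-j)\mathcal W_j,\qquad g_\xi(j)=\frac{e^{-j^2/2\xi}}{\sqrt{2\pi\xi}},\tag{2}
$$

and the $\mathcal W_j$ are independent and uniform on $[-W/2,W/2]$. White noise is defined by $g_0(j)=\delta_{j0}$. Put $s_\xi=\sum_{j\in\mathbb Z}g_\xi(j)$, so that $|\varepsilon_x|\le s_\xi W/2$. Then $s_0=1$, and Poisson summation gives $1\le s_\xi<1+10^{-8}$ for $\xi\ge1$. In the rest of this section $\mathcal V$ is arbitrary.

Let $q_x=n_x-1$ and $Q_I=\sum_{x\in I}q_x$. Up to a constant, $H-\mu N$ equals

$$
K=\sum_xT_x+\frac U2\sum_xq_x^2+\sum_xv_xq_x,\qquad v_x=\mathcal V_x+\frac U2-\mu .\tag{3}
$$

By a ground state we mean a ground state of $K$ on the full Fock space. Its energy is $E$.

Write $K_I$ for the operator (3) on an interval $I$ with $v=0$. Let $e(\rho)$ be its ground-state energy per site at density $1+\rho$ in the thermodynamic limit. This function is convex and even, and the clean gap is its cusp $\Delta=2e'(0^+)$. The Lieb–Wu solution [13,14] gives

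$$
\Delta=\frac{16}{U}\int_1^\infty\frac{\sqrt{y^2-1}}{\sinh(2\pi y/U)}\,dy>0 .\tag{4}
$$

It increases with $U$, with $\Delta\sim(8/\pi)\sqrt U e^{-2\pi/U}$ as $U\to0$ and $\Delta\sim U$ as $U\to\infty$. We quote (4). The proofs use only $\Delta>0$.

Joining many copies of $I$ into a long chain gives

$$
K_I\ge|I|e(0)+\tfrac12\Delta|Q_I|,\qquad 0\le\min{\rm spec}(K_I-\nu Q_I)-|I|\,\hat e(\nu)\le2,\tag{5}
$$

where $\hat e(\nu)=\min_\rho[e(\rho)-\nu\rho]$. Indeed, the joining bonds have zero expectation in a product of states of definite particle number, so $K_I\ge|I|e(Q_I/|I|)$. The last inequality holds because each joining bond has norm 2.

We fix the scales as follows. Let $\bar u=\min(U,1)$, $\delta=\min(\Delta,1)$, $\lambda=1+\ln(1/\bar u\delta)$, and

$$
r=\Big\lceil\frac{C_0\lambda^3}{\bar u\delta}\Big\rceil,\quad\alpha=100\ln r,\quad M=\lceil\delta r^3\rceil,\quad R=Mr,\quad S=\frac{200\alpha R}{U},\quad w=\frac U{2000R}.\tag{6}
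$$

Here $C_0$ is a large absolute constant. Since $\ln r\le(4+\ln2C_0)\lambda$, we may assume

$$
\bar u\delta r\ge10^8\alpha^3,\qquad\delta r^4\le R\le\min(r^4,2\delta r^4),\qquad S\le rR.\tag{7}
$$

A site is called *quiet* if $|v_x|\le w$.

### Pinning of the polarization

A *ramp* is a function $h_j(x)=\min\{1,\max\{0,(x-z_j)/r\}\}$ with $z_j\in\mathbb Z$. It lies in $I$ if all chain sites of $[z_j,z_j+r]$ belong to $I$. Define

$$
P_j=\sum_xh_j(x)q_x,\qquad Y_j=\sin2\pi P_j .
$$

Since the $q_x$ are integers, $Y_j$ depends only on the sites of the open interval $(z_j,z_j+r)$. Ramps are called disjoint if these open intervals are disjoint. The first lemma shows that, at low energy, most $P_j$ are close to multiples of $1/2$.

**Lemma 1.** *Let $I_1,\dots,I_m$ be disjoint intervals of at most $7R$ quiet sites, each containing $2M$ disjoint ramps. Then, summing over all these ramps,*

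$$
\sum_jY_j^2\le2\alpha r^2\,[K-E+(98+U)m].\tag{8}
$$

*Proof.* Consider one interval $I$, and put $G=K_I-|I|e(0)$. The operators $\eta^+_x=(-1)^xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}$, $\eta_x^-=(\eta^+_x)^\dagger$ and $q_x/2$, summed over $I$, generate an SU(2) symmetry of every term of $K_I$ [15]. Let $X=\frac12\sum_{x\in I}(\eta_x^++\eta_x^-)$. Rotating (5) gives

$$
G_\pm=G\mp\delta X\ge0 .
$$

We test these inequalities with local dissipative evolutions, in the spirit of Ref. [16].

Fix a ramp and drop its index. Decompose $Y=\sum_kY^{(k)}$ with $[X,Y^{(k)}]=kY^{(k)}$. The rotation $e^{i\pi X}$ reverses every $q_x$ in $I$, and hence reverses $Y$. Only odd integers $k$ with $|k|<r$ therefore occur. By the Cauchy–Schwarz inequality,

$$
Y^2\le\Big(\sum_k\frac1{|k|}\Big)\sum_k|k|\,Y^{(k)\dagger}Y^{(k)}\le\alpha\sum_k|k|\,Y^{(k)\dagger}Y^{(k)}.\tag{9}
$$

Put $\mathcal D_A(O)=A^\dagger OA-\frac12\{A^\dagger A,O\}$ and $\mathcal L^\pm=\sum_{\pm k>0}\mathcal D_{Y^{(k)}}$. For $\zeta\ge0$ the maps $e^{\zeta\mathcal L^\pm}$ are unital and completely positive, hence norm contractions. The sum $\sum_kY^{(k)\dagger}Y^{(k)}$ is the average of $Y^2$ over the rotations generated by $X$. It is thus at most 1, and $\|\mathcal L^\pm\|\le2$.

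Let $T$ be the hopping on the at most $r$ bonds of the ramp. All other terms of $G$ commute with every $Y^{(k)}$, so

$$
\mathcal L^\pm G_\pm=\mathcal L^\pm T-\delta\sum_{\pm k>0}|k|\,Y^{(k)\dagger}Y^{(k)}.\tag{10}
$$

A hop changes $Y$ by at most $2\pi/r$, and at most $2r$ hops of $T$ are possible from a basis state. As in the twist estimate of Ref. [17], it follows that

$$
\|[T,Y]\|\le4\pi,\qquad\|\mathcal D_YT\|=\tfrac12\|[Y,[Y,T]]\|\le40/r .
$$

Since $(\mathcal L^++\mathcal L^-)T$ is the rotation average of $\mathcal D_YT$, its norm is also at most $40/r$.

Next, $\mathcal L^\pm T$ is the Hermitian part of $\sum_{\pm k>0}Y^{(k)\dagger}[T,Y]^{(k)}$. By Cauchy–Schwarz its norm is at most $\|Y\|\,\|[T,Y]\|\le4\pi$. Hence $\|\mathcal L^\pm G_\pm\|\le4\pi+\delta r\le2\delta r$. For $\zeta=1/\delta r^2$, Taylor's formula gives

$$
\|(e^{\zeta\mathcal L^\pm}-1-\zeta\mathcal L^\pm)G_\pm\|\le2\delta r\zeta^2=2\zeta/r.\tag{11}
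$$

Now restore the index. For $n\ge1$, the operator $(\mathcal L_j^\pm)^nG_\pm$ is even in the fermions and supported in $[z_j,z_j+r]$. It is annihilated by $\mathcal L^\pm_i$ for $i\ne j$. Consequently

$$
0\le\prod_je^{\zeta\mathcal L_j^\pm}G_\pm=G_\pm+\sum_j(e^{\zeta\mathcal L^\pm_j}-1)G_\pm .
$$

Adding the two signs and using (9)–(11), we get

$$
0\le2G+2M\,\frac{44\zeta}r-\frac{\zeta\delta}\alpha\sum_jY_j^2 .
$$

Since $M\zeta/r\le2$, this gives $\sum_jY_j^2\le2\alpha r^2(G+88)$.

Finally, remove from $K$ the potential on each $I_i$ and the bonds joining $I_i$ to the rest of the chain. This changes $K$, and therefore $E$, by at most $(4+7wR)m$. With (5) at $\nu=0$ and $14wR\le U$, we obtain $K-E\ge\sum_i(G_i-10-U)$. Equation (8) follows. ∎

### World lines

Apply a Jordan–Wigner transformation to each spin component. Let $a_x^\dagger$ create an up particle and $b_x^\dagger$ a down hole. These are two species of hard-core bosons, each with hopping matrix elements $-1$, and $q_x=n^a_x-n^b_x$. By the Perron–Frobenius theorem, the ground space is spanned by nonnegative vectors lying in distinct sectors $(N_\uparrow,N_\downarrow)$. Fix one such unit vector $\Psi$.

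A *history* $\omega$ on $[-\beta,\beta]$ consists of an initial basis state and finitely many jumps. Let $d\omega$ be counting measure on the discrete data times Lebesgue measure on the ordered jump times. We also allow *sources*: products $O_i$ of $a,a^\dagger,b,b^\dagger$ at one site, acting at prescribed times $\tau_i$. The Dyson expansion gives the positive weights

$$
e^{2\beta E}\,\Psi(\omega_\beta)\Psi(\omega_{-\beta})\exp\Big[-\int_{-\beta}^\beta\sum_x\Big(\frac U2q_x^2+v_xq_x\Big)d\tau\Big]d\omega .\tag{12}
$$

Their total mass is

$$
\langle\Psi|O_pe^{-(\tau_p-\tau_{p-1})(K-E)}O_{p-1}\cdots O_1|\Psi\rangle\le1,\tag{13}
$$

because $K\ge E$ on the whole Fock space. We write $\mathbb P$ for (12) either without sources or with one *external* pair, $a_x^\dagger a_{x'}$ or $b_x^\dagger b_{x'}$ with $x\neq x'$, at time 0.

Draw an upward vertical segment wherever $q=1$ and a downward one wherever $q=-1$. Draw each jump as a horizontal segment pointing in the direction in which positive charge moves. A jump changes $q$ by $\pm1$ at both of its sites, so exactly one vertical segment meets each of its ends. The segments thus form disjoint oriented *curves*, as in Ref. [11]. A curve is either a closed loop or ends at sources or at $\tau=\pm\beta$.

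For an arc $\gamma$ and a function $\varphi(x,\tau)$, let $\varphi[\gamma]$ be the integral of $\varphi q$ over the vertical parts of $\gamma$. Exchanging the labels $a$ and $b$ along a loop reverses it; this is the particle–hole image of the loop-exchange move of Ref. [18]. Reversal preserves $d\omega$ and all factors of (12), except that $e^{-v[\gamma]}$ becomes $e^{v[\gamma]}$.

Space-time distance is measured by $\max(|x-x'|/R,|\tau-\tau'|/S)$. A *box* is a set $B=\{d_B\le4\}$, where $d_B$ is the distance from a center in $R\mathbb Z\times S\mathbb Z$. Its measure $\sum_x\int d\tau$ is at most $72RS$. It is *admissible* if its chain sites are quiet, it lies in $|\tau|<\beta$, and it contains no external source. It may extend past the ends of the chain.

Let $B_1,\dots,B_m$ be disjoint admissible boxes with centers $(x_i,\tau_i)$. For any choice of signs, put

$$
F(x,\tau)=\alpha\sum_{i=1}^m\pm\,\chi\Big(\frac{x-x_i}R\Big)\chi\Big(\frac{\tau-\tau_i}S\Big),\qquad\chi(y)=\min\{1,\max\{0,3-|y|\}\}.\tag{14}
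$$

Let $J[\gamma]$ be the sum of the increments of $F$ along the horizontal segments of $\gamma$, and let $J$ be the same sum over all jumps of the history. Then

$$
(\partial_\tau F)[\gamma]+J[\gamma]=F(\text{end of }\gamma)-F(\text{start of }\gamma).\tag{15}
$$

The next two lemmas control the two terms on the left. The first uses an imaginary gauge transformation [19], made nonlinear so as to exploit Lemma 1.

**Lemma 2.** *For any sources outside the rings $2<d_{B_i}<3$, the integrals of $e^{J}$ and $e^{-J}$ against (12) are at most $e^{0.42\alpha m}$.*

*Proof.* Since the signs in (14) are arbitrary, it suffices to treat $e^J$. Each spatial factor in (14) is $1/M$ times a signed sum of $2M$ disjoint ramps. Thus $F=\sum_jf_j(\tau)h_j(x)$, with $|f_j|\le\alpha/M$ and $\int|\dot f_j|\,d\tau=2\alpha/M$. If ${\rm d}$ denotes the change at a jump, then $J=\sum_{\rm jumps}\sum_jf_j\,{\rm d}P_j$. Define

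$$
\Phi(y)=y-\frac{\sin4\pi y}{4\pi},\qquad\tilde J=\sum_{\rm jumps}\sum_jf_j\,{\rm d}\Phi(P_j).
$$

The quantity $f_j\sin4\pi P_j$ vanishes at $\pm\beta$. It does not change at a source, since there either $f_j=0$ or $P_j$ changes by an integer. Integration by parts gives

$$
|J-\tilde J|=\Big|\sum_j\int\dot f_j\,\frac{\sin4\pi P_j}{4\pi}\,d\tau\Big|\le\frac{\alpha m}\pi .\tag{16}
$$

Inserting $e^{\tilde J}$ in (12) replaces $K$ by a time-dependent generator whose hopping elements are multiplied by $\exp\sum_jf_j\,{\rm d}\Phi(P_j)$. Its Hermitian part is $K-D(\tau)$, where $D$ has the element $\cosh[f_j\,{\rm d}\Phi(P_j)]-1$ for each hop in ramp $j$. Since $\Phi'(y)=2\sin^22\pi y$,

$$
|f_j\,{\rm d}\Phi(P_j)|\le\frac{2\alpha}R\min\Big(1,|Y_j|+\frac{2\pi}r\Big)\le1 .
$$

We use $\cosh y-1\le y^2$ for $|y|\le1$, and the fact that a symmetric matrix with nonnegative entries is bounded above by the diagonal matrix of its row sums. Let $m(\tau)$ be the number of boxes with $|\tau-\tau_i|<3S$. Summing over their ramps and applying Lemma 1,

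$$
D(\tau)\le\frac{16\alpha^2r}{R^2}\sum_j\Big(Y_j^2+\frac{40}{r^2}\Big)\le\vartheta\,[K-E+(99+U)m(\tau)],
$$

where $\vartheta=32\alpha^3r^3/R^2\le32\alpha^3/(\delta rR)\le1$. Hence $K-D(\tau)-E\ge-\vartheta(99+U)m(\tau)$.

A lower bound on the Hermitian part of a generator bounds the norm of its evolution, and the sources have norm at most 1. The logarithm of the integral of $e^{\tilde J}$ is therefore at most

$$
6Sm\,\vartheta(99+U)\le\frac{4\times10^6\alpha^4}{\bar u\delta r}\,m\le\frac{\alpha m}{10}.
$$

Together with (16) and $1/\pi+1/10<0.42$, this proves the lemma. ∎

Now fix two points $y_i,y_i'$ in each $B_i$. Let $\mathcal A$ be the event that, for every $i$, both points lie on vertical segments and an oriented arc $\gamma_i\subset B_i$ runs from $y_i$ to $y_i'$. Put $\Gamma=\bigcup_i\gamma_i$ and

$$
\mathbb Q(\,\cdot\,)=\mathbb P(1_{\mathcal A}\,e^{v[\Gamma]}\,\cdot\,).
$$

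In $\mathbb Q$ the potential has been removed from the arcs and from nothing else.

The next bound is a form of Gaussian domination, which Kubo and Kishi [20] derived from Lieb's spin reflection positivity [21]. The potential destroys that positivity. We recover it by conditioning on a suitable random set of curves.

**Lemma 3.** *For every bounded real $\varphi$, we have $\mathbb Q(e^{\varphi[\Gamma]})\le e^{\|\varphi\|^2/2U}$, where $\|\varphi\|^2=\sum_x\int\varphi^2d\tau$.*

*Proof.* Call a closed loop *free* if it contains no $\gamma_i$. Reversing a free loop preserves $\mathcal A$ and $\Gamma$, so its factor $e^{-v[\gamma]}$ may be replaced by

$$
\cosh v[\gamma]\le(\cosh v[\gamma]-1)+\cosh\varphi[\gamma].
$$

Expand the product over free loops. Color a loop *red* if it receives the first term, which is nonnegative, and *blue* if it receives the second. By reversal again, the factor of a blue loop may be taken to be $e^{\varphi[\gamma]}$. Color $\Gamma$ blue. Color all remaining curves and parts of curves red; they keep their factors $e^{-v[\gamma]}$.

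Fix the *red data*: the states at $\pm\beta$, the oriented red segments, and the species of the red jumps. The measure $d\omega$ factorizes between red and blue jumps. Deleting the red vertical segments from the time axes of the sites leaves a union $\Omega$ of intervals.

The red data prescribe the state $(n^a,n^b)$ at every endpoint of these intervals. At a red jump, at an external source and at $\pm\beta$, this state has $n^a=n^b$. Only at the points $y_i,y_i'$ do the two species have different boundary conditions.

Drop the condition that the blue arcs join $y_i$ to $y_i'$ inside $B_i$. This can only increase the integral. The blue part then ranges over all pairs $(\omega_a,\omega_b)$ of one-species histories on $\Omega$ with the prescribed boundary conditions. Its total weight is

$$
Z=\iint d\omega_a\,d\omega_b\,\exp\Big[-\frac U2\|n^a-n^b\|_\Omega^2+\langle\varphi,n^a-n^b\rangle_\Omega\Big].
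$$

The kernel $\mathsf k(f,g)=\exp(-\frac U2\|f-g\|^2_\Omega)$ is positive definite and translation invariant. Completing the square and applying Cauchy–Schwarz,

$$
Z=e^{\|\varphi\|_\Omega^2/2U}\iint d\omega_a\,d\omega_b\;\mathsf k(n^a-\varphi/U,\,n^b)\le e^{\|\varphi\|^2/2U}\,\frac{Z_{aa}+Z_{bb}}2 .
$$

Here $Z_{aa}$ is the blue weight at $\varphi=0$ when both species obey the boundary conditions of $a$, and $Z_{bb}$ is defined likewise.

Combine a term of $Z_{aa}$ with the red data. At $y_i$ the state changes, as time increases, from $(1,0)$ to $(1,1)$ or from $(0,0)$ to $(0,1)$. At $y_i'$ one of the opposite changes occurs. The result is a history with additional sources $b^\dagger$ at each $y_i$ and $b$ at each $y_i'$, and each colored history arises at most once.

All open curves of this history are red and carry $e^{-v[\gamma]}$. A closed loop carries $\cosh v[\gamma]-1$ if red and 1 if blue. Summing over colors gives $\cosh v[\gamma]$, which by reversal is equivalent to $e^{-v[\gamma]}$. The weighted integral of $Z_{aa}$ over the red data is therefore bounded by a total mass (13), and hence by 1. The same holds for $Z_{bb}$, with sources $a$ and $a^\dagger$. ∎

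A box $B$ is *crossed* if some curve contains a point with $d_B\le1$ and a point with $d_B\ge4$.

**Lemma 4.** *Let $p=(8e)^{-289}$. If the absolute constant $C_0$ is large enough, then for any disjoint admissible boxes,*

$$
\mathbb P(B_1,\dots,B_m\text{ are all crossed})\le p^m .
$$

*Proof.* *Step 1: prescribed arcs.* Suppose that one point of each pair $y_i,y_i'$ has $d_{B_i}\le2$ and the other has $d_{B_i}\ge3$. Choose the signs in (14) so that $F(y_i')-F(y_i)=\alpha$. Put $\varphi=\partial_\tau F-2v1_{\cup B_i}$. By (15) and Cauchy–Schwarz,

$$
e^{\alpha m}\,\mathbb P(\mathcal A)^2=\mathbb Q\big(e^{(\varphi[\Gamma]+J[\Gamma])/2}\big)^2\le\mathbb Q(e^{\varphi[\Gamma]})\,\mathbb Q(e^{J[\Gamma]}).\tag{17}
$$

Since $\|\partial_\tau F\|^2\le12\alpha^2Rm/S$, the choices (6) give

$$
\frac{\|\varphi\|^2}{2U}\le\Big(\frac{12\alpha^2R}{US}+\frac{288w^2RS}U\Big)m\le\frac{\alpha m}{10}.
$$

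Lemma 3 thus bounds the first factor of (17) by $e^{\alpha m/10}$.

For the second factor, write $J=J[\Gamma]+J'$. Then

$$
\mathbb Q(e^{J[\Gamma]})^2\le\mathbb Q\big(e^{J[\Gamma]+J'-v[\Gamma]}\big)\,\mathbb Q\big(e^{J[\Gamma]-J'+v[\Gamma]}\big).
$$

The first integral on the right is $\mathbb P(1_{\mathcal A}e^J)$. In the second, reverse all the arcs $\gamma_i$. This yields a history with sources $ab^\dagger$ at $y_i$ and $a^\dagger b$ at $y_i'$. Its weight is exactly (12) times $e^{-J}$, both evaluated on the new history. The map is at most $2^m$-to-one, since the reversed $\gamma_i$ is one of the two curves ending at $y_i$.

Lemma 2 applies to both integrals and gives $\mathbb Q(e^{J[\Gamma]})\le2^{m/2}e^{0.42\alpha m}$. Hence

$$
\mathbb P(\mathcal A)\le(2e^{-0.24\alpha})^m=(2r^{-24})^m.\tag{18}
$$

*Step 2: slow crossings.* Let $\theta=S/(100rR)$, which is at most $1/100$. A crossed box contains an arc joining $d_B=1$ to $d_B=4$. Traversing it outward, consider the piece before it first reaches $d_B=2$ and the piece after it last visits $d_B=3$. Call the box *slow* if, for some such arc, both pieces have total vertical length at least $\theta$. Otherwise call it *fast*.

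If $m$ boxes are slow, $\mathcal A$ holds for a set of points $(y_i,y_i')_{i\le m}$ as in Step 1 of measure at least $\theta^{2m}$. Integrating (18) bounds the mass of this event by $p_{\rm s}^m$, where

$$
p_{\rm s}=2r^{-24}(72RS/\theta)^2\le2\cdot7200^2\,r^{-6}.
$$

*Step 3: fast crossings.* In a fast box, one of the two pieces lasts less than $\theta<S$, so it moves by at least $R$ sites. Thus at least $R$ jumps occur in the box within one of at most $8S/\theta=800rR$ fixed time windows of length $2\theta$.

Choose one window in each of $m$ boxes, and weight every jump in these rectangles by $e$. This changes the generator by at most $16(e-1)R$ in norm for each active rectangle. The total mass is then at most $\exp[32(e-1)R\theta m]\le e^{0.6Rm}$. By Markov's inequality, the mass of the event that $m$ given boxes are fast is at most $p_{\rm f}^m$, with $p_{\rm f}=800rR\,e^{-0.4R}$.

Among $m$ crossed boxes, at least half are of one kind. The required mass is thus at most $2^m(p_{\rm s}^{m/2}+p_{\rm f}^{m/2})$. Since $R\ge r\ge C_0$, this is below $p^m$ for large $C_0$. ∎

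## 3. Results and Discussion

We first state the stability of the plateau for a fixed potential. No randomness or smoothness is assumed.

**Theorem 1.** *There is an absolute constant $C\ge1$ with the following property. For $U>0$ put*

$$
\ell_*=\frac{C\lambda^{12}}{\bar u^{4}\delta^{3}},\qquad w_*=\frac U{\ell_*}.\tag{19}
$$

*Let $L$ be arbitrary, let $|v_x|\le w_*$ on an interval $I$, and let $v$ be arbitrary elsewhere. Then every ground state has the following properties.*

*(a) If $I$ is the whole chain, then $N=L$.*

*(b) $\langle Q_I^2\rangle\le\ell_*^2$, whatever the length of $I$.*

*(c) Let $k_x$ be the distance from $x\in I$ to the nearest chain site outside $I$, with $k_x=\infty$ if there is none. Then*

$$
|\langle c^\dagger_{x\sigma}c_{x'\sigma}\rangle|\le C\exp[-\min(|x-x'|,k_x)/\ell_*].
$$

*Moreover, if ${\rm osc}\,\mathcal V=\max\mathcal V-\min\mathcal V<2w_*$, the lowest $N$-particle energies $E_N$ of $H$ satisfy*

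$$
E_{L+1}+E_{L-1}-2E_L\ge2w_*-{\rm osc}\,\mathcal V .\tag{20}
$$

*Proof.* By (6) and (7), we can make $\ell_*/R$ exceed any absolute constant by taking $C$ large. In particular $w_*\le w$, so $I$ is quiet. The observables in the theorem conserve $N_\uparrow$ and $N_\downarrow$, so it suffices to treat the vector $\Psi$ of Sec. 2.

We claim that, for finite $k\le k_x$ and large $\beta$,

$$
\mathbb P\big(\text{a curve through }(x,0)\text{ reaches distance }k/R\text{ from it}\big)\le C_1e^{-k/R},\tag{21}
$$

with $C_1$ absolute. Put $n=\lfloor k/R\rfloor-5$. We may assume $n\ge8$.

Follow the curve until it first reaches distance $n$, record the nearest points of $R\mathbb Z\times S\mathbb Z$, and erase loops. The first $n$ points form a self-avoiding path with steps to one of eight neighbors. There are at most $8^n$ such paths. The box centered at each of these points is crossed, because the curve passes within $1/2$ of its center and has diameter at least 8. Its chain sites lie in $I$.

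Each box meets at most $17^2=289$ boxes. We can therefore select at least $n/289$ disjoint ones, of which at most two contain an external source. Lemma 4 bounds the mass by $8^np^{\,n/289-2}=p^{-2}e^{-n}$. This proves (21).

For (a) and (b), take $\mathbb P$ without sources. The configuration at time 0 then has law $\Psi^2$. A closed loop crosses time 0 upward and downward equally often, so it carries no net charge there.

If $I$ is the whole chain and $N\ne L$, every history therefore has a curve joining time 0 to $\pm\beta$. Equation (21) gives $1\le LC_1e^{-k/R}$ for every $k$, which is impossible. This proves (a).

If $I$ is not the whole chain, $|Q_I|$ is at most the number of sites $x\in I$ such that $(x,0)$ lies on a curve that leaves $I$ or reaches $\pm\beta$. Minkowski's inequality and (21) give

$$
\langle Q_I^2\rangle^{1/2}\le\sum_{x\in I}C_1^{1/2}e^{-k_x/2R}\le4C_1^{1/2}R\le\ell_* .
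$$

This proves (b).

For (c), let $x\ne x'$. The Jordan–Wigner string has modulus 1 and $\Psi\ge0$, so $|\langle c_{x\uparrow}^\dagger c_{x'\uparrow}\rangle|\le\langle a_x^\dagger a_{x'}\rangle$. The right side is the total mass of $\mathbb P$ with this external pair. The curve starting at $(x,0)$ must end at $(x',0)$ or at $\pm\beta$, so (21) applies with $k=\min(|x-x'|,k_x)$. Down spins are treated in the same way with $b$.

Finally, (a) holds for all $\mu$ in an interval of length $2w_*-{\rm osc}\,\mathcal V$. For these $\mu$ we have $E_L-E_{L-1}\le\mu\le E_{L+1}-E_L$, which gives (20). ∎

Part (b) describes a Mott region that coexists with other phases in a trap. It holds one atom per site up to a bounded total charge, even when it borders fluid or band-insulating regions.

We turn to the disorder (2). Let $\mathcal N_x$ be the site occupation, averaged over the ground space and over the disorder. For $V_2=0$ and $\mu=U/2+\nu$, define the doping and the critical disorder by

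$$
\rho(\nu)=\liminf_{L\to\infty}\frac1L\sum_x(\mathcal N_x-1),\qquad W_c=\sup\{W:\rho(\nu)=0\text{ for some }\nu>0\}.
$$

**Theorem 2.** *Let $U>0$.*

*(a) For every $\xi\ge0$,*

$$
2w_*\le s_\xi W_c\le\Delta .\tag{22}
$$

*(b) Let $I$ be an interval on which $|V_2(x-L/2)^2+U/2-\mu|\le w_*/2$. For all $W>0$ and $\xi>0$,*

$$
\Big|\frac1{|I|}\sum_{x\in I}\mathcal N_x-1\Big|\le\frac{\ell_*}{|I|}+4\ell_*\exp\Big(-\frac{w_*^2\sqrt{2\pi\xi}}{2s_\xi W^2}\Big).\tag{23}
$$

*The last term can be dropped if $s_\xi W\le w_*$.*

*(c) Fix $W\ge\Delta$ and $0<\nu\le w_*/2$. There are $A_1,A_2>0$, depending on $U$, $W$ and $\nu$, such that for all large $\xi$,*

$$
e^{-A_1\sqrt\xi}\le\rho(\nu)\le e^{-A_2\sqrt\xi}.\tag{24}
$$

*Proof.* The lower bound in (22) follows from Theorem 1(a) and $|\varepsilon_x|\le s_\xi W/2$.

For (b), let $n$ be the number of sites of $I$ with $|\varepsilon_x|>w_*/2$. The other sites form at most $n+1$ intervals to which Theorem 1(b) applies. Hence $|\langle Q_I\rangle|\le n+(n+1)\ell_*\le(2n+1)\ell_*$. Since $\sum_jg_\xi(j)^2\le s_\xi/\sqrt{2\pi\xi}$, Hoeffding's inequality bounds the mean of $n/|I|$ by twice the exponential in (23). If $s_\xi W\le w_*$, then $n=0$. This proves (b) and the upper bound in (24).

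The two remaining bounds are a quantitative form of the rare-region argument of Fisher *et al.* [22]. Assume $s_\xi W\ge\Delta$ and $\nu>0$. Choose $\nu_0$ with $\max(0,\Delta/2-\nu)<\nu_0<\Delta/2$. The concave function $\hat e$ is constant on $[-\Delta/2,\Delta/2]$ and strictly smaller outside. It is therefore not affine on $[\nu_0-\nu,\nu_0+\nu]$, and

$$
\kappa=2\hat e(\nu_0)-\hat e(\nu_0+\nu)-\hat e(\nu_0-\nu)>0 .
$$

Divide the chain into blocks of $\ell=\lceil42/\kappa\rceil$ sites. Call a block *rare* if $|\varepsilon_x+\nu_0|\le\kappa/8$ throughout it. Let $E(\nu)$ be the ground-state energy of $K$ at $\mu=U/2+\nu$, and consider the second difference $2E(0)-E(\nu)-E(-\nu)$.

By (5), this difference is at least $\kappa\ell/2-4$ for an isolated rare block. For the rest of the chain it is nonnegative by concavity. Cutting out a block changes it by at most 16. For the whole chain it is therefore at least the number of rare blocks.

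By particle–hole symmetry, $E(\nu)$ and $E(-\nu)$ have the same disorder average. The variational principle gives $E(0)-E(\nu)\le\nu\langle N-L\rangle_\nu$. Hence

$$
\rho(\nu)\ge\frac{p_{\rm rare}}{2\nu\ell},
$$

where $p_{\rm rare}$ is any lower bound on the probability that a block far from the ends is rare.

Choose an integer $j_0$ with $W\sum_{|j|>j_0}g_\xi(j)\le\kappa/16$. A block is rare if $|\mathcal W_j+\nu_0/s_\xi|\le\kappa/(16s_\xi)$ for the $\ell+2j_0$ sites within distance $j_0$ of it. Since $\nu_0/s_\xi<W/2$, we may take

$$
p_{\rm rare}=\min\{1,\kappa/(16s_\xi W)\}^{\ell+2j_0}>0 .
$$

This proves the upper bound in (22). For fixed $W$ and $\xi\ge1$ one can take $j_0=O(\sqrt\xi)$, which gives the lower bound in (24). ∎

Equation (22) determines the scale of the critical disorder for white noise and, uniformly, for all $\xi\ge1$. For $U\ge t$ the length $\ell_*$ is bounded by an absolute constant, so $W_c$ is of order $\Delta$. At weak coupling, (4) and (19) give

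$$
(2\pi-o(1))\,\frac tU\le\ln\frac t{W_c}\le(6\pi+o(1))\,\frac tU\qquad(U/t\to0).\tag{25}
$$

The estimate $W_c\approx U$ obtained from finite chains [9] therefore cannot be the threshold for the plateau of the infinite chain at weak coupling.

Theorem 2 also explains the greater stability against correlated disorder reported in Ref. [4]. By (23), a plateau observed with a fixed density resolution persists at least up to a disorder strength proportional to $\xi^{1/4}$. The true threshold never exceeds $\Delta$. Correlations make the regions that dope the plateau rare, and (24) gives the order of the exponent.

## 4. Concluding remarks

We have shown that the Mott plateau of the Hubbard chain survives weak on-site disorder at every repulsion, given only the cusp of the clean Lieb–Wu energy. No density-functional approximation and no assumption on the spin sector are involved. Theorem 1 is local and deterministic, so it also covers staggered and quasiperiodic potentials.

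The constant $C$ in (19) is very large, and the bounds are not numerical estimates for chains of 200 sites. We do not claim that the power $\Delta^3$ is optimal. The proof covers the central window $|v_x|\le w_*$ of the clean plateau. We have not determined the exact value of $W_c$, or whether the plateau width tends to $\Delta$ as $W\to0$. The low-density anomaly of the inverse compressibility found in Refs. [4,5] is not treated here.
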